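\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\CTLs}{\mathrm{CTL}^*}
\newcommand{\Lmu}{\mathrm{L}_\mu}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\zero}{\mathbf{0}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Translating $\CTLs$ into the modal $\mu$-calculus\\ takes two exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dam's classical translation of $\CTLs$ into the modal $\mu$-calculus is doubly exponential, whereas the known lower bounds are singly exponential. We close this gap. Every $\mu$-calculus sentence equivalent to $\mathsf{AF}(p\land\mathsf{X}^np)$ has size $2^{2^{\Omega(n)}}$, whether size is measured by length or by the number of distinct subformulas of a clean sentence. We also show that eliminating simultaneous fixed points from an equation system of size $s$ costs $2^{\Theta(s)}$ in the worst case, and that Craig interpolants in the $\mu$-calculus can require doubly exponential size. All bounds are unconditional and use a fixed vocabulary. They come from a formula size game that links description complexity to entropy: a sentence with $r$ fixed point subformulas yields a strategy that takes only $\log(r)+2$ bits of entropy per round from a class of indistinguishable models.
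\end{abstract}

\section{Introduction}

This article concerns the description complexity of temporal properties in the modal $\mu$-calculus $\Lmu$, that is, the least size of a sentence expressing a given property. The $\mu$-calculus serves as a common target language for temporal logics, and one of the main reasons is that it contains $\CTLs$. The translation of Dam \cite{dam}, published in 1994, is doubly exponential. Bhat and Cleaveland \cite{bhat} saved one exponential by translating into systems of equations instead of sentences. Our objective is to show that for sentences the second exponential cannot be avoided.

We first consider the $\CTLs$-formulas
\[
\theta_n:=\mathsf{AF}(p\land\mathsf{X}^np),
\]
which state that on every path, $p$ holds at two points exactly $n$ steps apart. The formula $\theta_1$ is a well known example of a property outside CTL \cite{eh}. Writing $C$ for description complexity in $\Lmu$, we prove that
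\begin{equation}\label{eq:main}
2^{2^{n/4-\mathcal{O}(\log(n))}}\ \leq\ C(\theta_n)\ \leq\ 2^{\mathcal{O}(2^n)}.
\end{equation}
The lower bound counts only distinct fixed point subformulas. It holds over finite models, and it puts no restriction on alternation depth or guardedness. As a consequence we obtain a doubly exponential lower bound for Craig interpolants in $\Lmu$.

We then turn to equation systems. By Beki\'c's principle \cite{bekic}, a simultaneous fixed point can be rewritten using nested ordinary ones, at an exponential cost. We construct systems of size $\mathcal{O}(N)$ with description complexity $2^{\Omega(N)}$. Thus this cost is optimal up to the constant in the exponent.

To our knowledge, the best earlier lower bounds for translating $\CTLs$ into $\Lmu$ are singly exponential. Wilke \cite{wilke99} proved such a bound already for $\mathrm{CTL}^+$, and Adler and Immerman \cite{ai} obtained $n!$ when the target is CTL. By \cite{bhat}, no method that also applies to equation systems can give a second exponential. Bruse, Friedmann and Lange \cite{bfl} noted that equation systems may be exponentially more succinct than sentences. Their evidence is conditional: a polynomial time translation would yield a polynomial time algorithm for parity games. Kupke, Marti and Venema \cite{kmv} compare the size measures involved. Other succinctness results for $\Lmu$ include the nonelementary gap to first-order logic proved by Hella and Vilander \cite{hv}. Kupferman and Vardi \cite{kv} translate LTL into the alternation-free $\mu$-calculus, whenever this is possible, at doubly exponential cost. Since $\theta_n$ is an LTL property with an alternation-free equivalent, (\ref{eq:main}) shows that this cost is also necessary when the output is a sentence.

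Concerning proof techniques, our argument has parallels with the work of Jaakkola, Kuusisto and Vilander \cite{jkv} on logics with global modalities. They relate description complexity to Boltzmann entropy, the logarithm of the size of a class of indistinguishable models. In their formula size games, a hardness measure or a directed graph records which small differences between models are still undetected. We phrase our argument in their terms, and let the entropy of the classes control how many edges the graph can lose. The rules of our game differ from those in \cite{ai,hv,jkv}. Rather than taking a formula apart, the players build models from the leaves upwards. The game gives lower bounds only, and we do not claim that it characterizes formula size.

One ingredient comes from regular expressions. Exponential lower bounds for converting automata into expressions go back to Ehrenfeucht and Zeiger \cite{ez}, and Gelade and Neven \cite{gn} derived doubly exponential bounds for complementation from them. Gruber and Holzer \cite{gh} used the fact that the cycle rank needed for an expression is logarithmic in its size. Our Lemma~\ref{lem:order} is a version of this fact for directed pathwidth (see \cite{gruber}), and it rests on standard properties of reducible flow graphs \cite{hu}. A related connectivity measure was used by Berwanger, Gr\"adel and Lenzi \cite{bgl} for the variable hierarchy of $\Lmu$. The difficulty in our setting is that a sentence with conjunctions and both modalities need not resemble a word automaton for the paths it describes. The entropy argument requires no such resemblance.

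\section{Preliminaries}

All logarithms are binary, and $[N]:=\{1,\dots,N\}$. Kripke models have one accessibility relation, and every point has a successor. The \textbf{label} of a point is the set of proposition symbols true at it. Paths are infinite, and we identify a path with its sequence of labels when convenient. The only formulas of $\CTLs$ that we need are the formulas $\theta_n$, of length $n+5$. A point $w_0$ satisfies $\theta_n$ if for every path $w_0w_1\dots$ there is $i\geq0$ such that $p$ holds at both $w_i$ and $w_{i+n}$.

The formulas of the \textbf{modal $\mu$-calculus} $\Lmu$ are given by the grammar
\[
\phi:=p\mid\neg p\mid Z\mid\phi\lor\phi\mid\phi\land\phi\mid\Diamond\phi\mid\Box\phi\mid\mu Z.\phi\mid\nu Z.\phi,
\]
with the usual semantics. Literals count as atomic, and the negation of a sentence is formed by dualizing. The \textbf{length} $|\phi|$ is the number of nodes in the syntax tree of $\phi$. A sentence is \textbf{clean} if for each of its variables $Z$ it has exactly one subformula of the form $\mu Z.\psi$ or $\nu Z.\psi$. This subformula is the \textbf{binder} of $Z$, and it may have many occurrences. As in \cite{bfl,kmv}, the \textbf{size} of a clean sentence is the number of its distinct subformulas.

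The \textbf{description complexity} $C(\theta)$ of a property $\theta$ of pointed models is the least size of a clean sentence defining it. Renaming variables makes any sentence clean without changing its length, so lower bounds on $C$ also bound the length of arbitrary sentences. Our upper bounds are proved for length. Hence the results hold for both measures.

Let $\phi$ be a clean sentence. Its \textbf{formula graph} has the subformulas of $\phi$ as vertices. There is a \textbf{downward edge} from each formula to each of its immediate subformulas, and a \textbf{back edge} from each variable to its binder.

The \textbf{evaluation game} of $\phi$ on a model has positions $(\psi,w)$, where $\psi$ is a subformula and $w$ is a point. A move follows an edge of the formula graph. If $\psi$ begins with a modality, the move also replaces $w$ by a successor. The verifier moves at $\lor$ and $\Diamond$, the falsifier moves at $\land$ and $\Box$, and the other moves are forced. A play ending at a literal is won by the verifier iff the literal is true. An infinite play is won by the verifier iff the outermost binder visited infinitely often begins with $\nu$. In particular, deleting an initial part of a play does not change its winner.

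\begin{proposition}[\cite{ej,wilke01}]\label{prop:eval}
From each position of the evaluation game, one of the players has a winning strategy. The verifier has one from $(\phi,w)$ iff $\phi$ is true at $w$.
\end{proposition}

An \textbf{equation system} is a list $Z_1=\psi_1,\dots,Z_m=\psi_m$ with a designated main variable, where the $\psi_i$ have no fixed point operators and no variables besides $Z_1,\dots,Z_m$. It is true at the points where the main variable holds in the least solution. Its size is $\sum_i|\psi_i|$. The following standard bound is verified in Appendix~\ref{app:bekic}.

\begin{proposition}[Beki\'c elimination \cite{bekic}]\label{prop:bekic}
Every equation system of size $s$ is equivalent to a sentence of length at most $2^s$ that contains no greatest fixed points.
\end{proposition}

A family $\mathcal{L}$ of sets \textbf{shatters} a set $J$ if every subset of $J$ equals $L\cap J$ for some $L\in\mathcal{L}$. By the Sauer--Shelah lemma, a family of more than $\sum_{i\leq k}\binom{M}{i}$ subsets of an $M$-element set shatters a set with more than $k$ elements. The binary entropy of $1/5$ is below $0.73$, so $\sum_{i\leq M/5}\binom{M}{i}\leq2^{0.73M}$. This gives the form we need.

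\begin{proposition}[\cite{sauer,shelah}]\label{prop:sauer}
For $M\geq1$, every family of at least $2^{3M/4}$ subsets of an $M$-element set shatters a set with at least $M/5$ elements.
\end{proposition}

By a \textbf{tree} we mean a finite labelled tree with a loop added at each leaf, viewed as a Kripke model pointed at its root. The one-point tree with the empty label is $\zero$. For a label $a$ and $m\geq1$, the tree $a(t_1,\dots,t_m)$ has a new root labelled $a$, whose subtrees are disjoint copies of $t_1,\dots,t_m$, listed in this order. For a nonempty word $u=a_1\dots a_k$ of labels, we put
\[
u(t_1,\dots,t_m):=a_1(a_2(\cdots a_k(t_1,\dots,t_m)\cdots)).
\]
For sets of trees, $u(K_1,\dots,K_m):=\{u(t_1,\dots,t_m)\mid t_j\in K_j\text{ for all }j\}$. Following \cite{jkv}, the \textbf{Boltzmann entropy} of a finite nonempty set $K$ of trees is $H_B(K):=\log(|K|)$.

\section{\texorpdfstring{$\Lmu$}{L-mu}: Small sentences remove little entropy}

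Fix a property $\theta$ of trees. In this section we define a game for $\theta$ and show that a sentence with few binders gives one of the players a winning strategy.

A set $K$ of trees is \textbf{settled} if for all $t,t'\in K$ and all nonempty words $u$, we have $u(t)\vDash\theta$ iff $u(t')\vDash\theta$.

Let $c\geq1$ be an integer. The game $\FS_c(\theta)$ is played by Samson (S) and Delilah (D). A position is a finite family of finite nonempty sets of trees, called \textbf{classes}. D chooses the starting position freely. There are infinitely many rounds, each consisting of two moves.
\begin{itemize}
\item D chooses finitely many \textbf{products} $a(K_1,\dots,K_m)$. In each product, $a$ is a label, and each $K_j$ is either a nonempty subset of a current class or an arbitrary singleton.
\item S partitions each product into at most $c$ parts. These parts are the classes of the next position.
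\end{itemize}
S wins if from some round on, all classes are settled. Otherwise D wins.

The entropy of a product is the sum of the entropies of its factors. After the move of S, the largest part has lost at most $\log(c)$ of this entropy. The task of D is to recover the loss in a form that matters for $\theta$.

Now fix a clean sentence $\phi$. For a set $Y$ of subformulas, its \textbf{boundary} $\partial Y$ consists of the subformulas outside $Y$ that receive an edge from $Y$ in the formula graph. We first show that the subformulas can be listed so that all initial segments have small boundaries.

\begin{lemma}\label{lem:order}
Let $U$ be a set of subformulas of $\phi$, fewer than $2^k$ of which are binders. Then $U$ has a linear order in which every initial segment $Y$ satisfies $|\partial Y\cap U|\leq k$.
\end{lemma}

\begin{proof}
For a subformula $\beta$, let $\Dom(\beta)$ be the set of subformulas all of whose occurrences in $\phi$ lie within occurrences of $\beta$. This set contains $\beta$, and it can be entered only through $\beta$:
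\begin{equation}\label{eq:entry}
\text{if $(\psi,\chi)$ is an edge and $\chi\in\Dom(\beta)\setminus\{\beta\}$, then $\psi\in\Dom(\beta)$.}
\end{equation}
Indeed, consider an occurrence of $\psi$. If the edge is downward, this occurrence has a child $\chi$ in the syntax tree. The child lies properly within an occurrence of $\beta$, which therefore contains the occurrence of $\psi$. If the edge is a back edge, the occurrence of $\psi$ lies within an occurrence of its binder $\chi$, and hence within one of $\beta$.

Let $H$ be a nonempty set inducing a strongly connected subgraph, and let $\beta$ be a longest formula in $H$. We claim that $H\subseteq\Dom(\beta)$. Any $\psi\in H\setminus\{\beta\}$ has a walk in $H$ to $\beta$ that meets $\beta$ only at the end. Its last edge cannot be downward, so it starts at a variable whose binder is $\beta$. This variable belongs to $\Dom(\beta)$. Applying (\ref{eq:entry}) backwards along the walk gives $\psi\in\Dom(\beta)$. In particular $\beta$ is unique, and we call it the \textbf{head} of $H$.

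We now prove the lemma by induction on $k$. If $k=0$, all edges inside $U$ are downward, and we order $U$ by increasing length.

Let $k>0$. Call a strongly connected subset of $U$ \textbf{heavy} if at least $2^{k-1}$ of its members are binders. Any two heavy sets intersect. If heavy sets exist, choose one, say $H$, whose head $\beta$ is as short as possible. Then every heavy set $H'$ contains $\beta$. Otherwise $H'$ would meet $H\setminus\{\beta\}\subseteq\Dom(\beta)\setminus\{\beta\}$, and strong connectivity together with (\ref{eq:entry}) would give $H'\subseteq\Dom(\beta)\setminus\{\beta\}$. The head of $H'$ would then be shorter than $\beta$.

Let $U':=U\setminus\{\beta\}$, or $U':=U$ if there are no heavy sets. Each strongly connected component of $U'$ has fewer than $2^{k-1}$ binders. List the components so that edges between different components point to earlier ones. Order each component by the induction hypothesis, and put $\beta$ last if it was removed. A proper initial segment consists of some whole components and an initial segment of one further component. Its boundary in $U$ contains at most $k-1$ formulas of that component, and possibly $\beta$.
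\end{proof}

We say that two trees \textbf{agree} on a subformula $\psi$ if the same player wins the evaluation game of $\phi$ from the position $(\psi,\text{root})$ in both. They agree on a set of subformulas if they agree on each member. The next lemma says that to preserve agreement on a set, it is enough to control its boundary.

\begin{lemma}\label{lem:local}
Let $Y$ be a set of subformulas, $t=a(t_1,\dots,t_m)$ and $t'=a(t'_1,\dots,t'_m)$. Suppose that $t_j$ and $t'_j$ agree on $Y\cup\partial Y$ for every $j$, and that $t$ and $t'$ agree on $\partial Y$. Then $t$ and $t'$ agree on $Y$.
\end{lemma}

\begin{proof}
Call a formula \textbf{terminal} if it belongs to $\partial Y$, or if it belongs to $Y$ and is a literal or begins with a modality. The trees $t$ and $t'$ agree on all terminal formulas. For $\partial Y$ this is assumed, and for literals it holds because the roots have the same label. For $\Diamond\chi$ or $\Box\chi$ in $Y$, the winner at the root is determined by the winners for $\chi$ in the subtrees, and $\chi\in Y\cup\partial Y$.

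Start the evaluation game at the root with a formula of $Y$. Truncate it by stopping at the first terminal formula and awarding the play to the player who wins the full game from there. The truncated game never leaves the root, and by the previous paragraph it is the same game for $t$ and $t'$.

A winning strategy in the full game visits only positions won by its owner, so it also wins the truncated game. By Proposition~\ref{prop:eval}, the full game therefore has the same winner as the truncated one, in both trees.
\end{proof}

Together the two lemmas give a strategy for S.

\begin{theorem}\label{thm:game}
Let $r\geq1$. If a clean sentence $\phi$ with at most $r$ binders is equivalent to $\theta$ on trees, then S has a winning strategy in $\FS_{4r}(\theta)$.
\end{theorem}

\begin{proof}
Let $k:=\lfloor\log(r)\rfloor+1$, so that $r<2^k$ and $2^{k+1}\leq4r$. By Lemma~\ref{lem:order}, we can list all subformulas as $\psi_1,\dots,\psi_s$ so that the sets $Y_i:=\{\psi_1,\dots,\psi_i\}$ satisfy $|\partial Y_i|\leq k$. In round $i\leq s$, S partitions each product according to agreement on $\partial Y_i\cup\{\psi_i\}$. This gives at most $2^{k+1}$ parts. In later rounds he leaves each product whole.

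We show by induction that after round $i\leq s$, trees in the same class agree on $Y_i\cup\partial Y_i$. For $i=0$ this set is empty. Let $i\geq1$, and let $t$ and $t'$ be in the same class after round $i$. They come from the same product, so their corresponding subtrees are equal or were in the same class after round $i-1$. These subtrees thus agree on $Y_{i-1}\cup\partial Y_{i-1}$. By the move of S, the trees $t$ and $t'$ agree on $\partial Y_i\cup\{\psi_i\}$, which includes $\partial Y_{i-1}$. By Lemma~\ref{lem:local} they also agree on $Y_{i-1}$, completing the induction.

After round $s$, trees in the same class agree on all subformulas. Since $\partial Y_s=\emptyset$, Lemma~\ref{lem:local} shows that this remains true in all later rounds. The same lemma shows that if $t$ and $t'$ agree on all subformulas, then so do $u(t)$ and $u(t')$ for every nonempty word $u$. In particular they agree on $\phi$. Hence all classes are settled from round $s$ on.
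\end{proof}

\section{\texorpdfstring{$\CTLs$}{CTL*}: Doubly exponential description complexity}

Fix $n\geq8$ and the vocabulary $\{p\}$. We write the labels $\emptyset$ and $\{p\}$ as $0$ and $1$. A \textbf{clash} in a binary word is a pair of ones at distance exactly $n$. Thus $\theta_n$ fails at a point iff some path from that point is clash-free. In this section we prove (\ref{eq:main}) and then apply it to interpolation.

\subsection{Description complexity of \texorpdfstring{$\theta_n$}{theta-n}}

For the upper bound, take a variable $Z_v$ for each $v\in\{0,1\}^n$ and, for each $w\in\{0,1\}^{n-1}$, the equations
\[
Z_{0w}=(\neg p\land\Box Z_{w0})\lor(p\land\Box Z_{w1}),\qquad Z_{1w}=p\lor\Box Z_{w0}.
\]
In the least solution, $Z_v$ holds at a point iff $v\pi$ has a clash for every path $\pi$ from that point. Indeed, the sets so described form a solution. Conversely, if $Z_v$ fails at a point in some solution, the equations let us construct step by step a path $\pi$ such that $v\pi$ is clash-free. With main variable $Z_{0^n}$, the system therefore defines $\theta_n$. Its size is at most $9\cdot2^n$, so Proposition~\ref{prop:bekic} gives an alternation-free sentence of length at most $2^{9\cdot2^n}$.

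For the lower bound, we define the trees that D will use. Let $d:=\lfloor n/4\rfloor$ and $\ell:=n-d$. Let $I$ be the set of binary words of length $d$ with exactly $\lfloor d/2\rfloor$ ones, and let $N:=|I|$. Then $N\geq2$ and $N\geq2^d/(d+1)$. We write $\overline{x}$ for the bitwise complement of $x$. For $x,y\in I$, the \textbf{block}
\[
B(x,y):=\overline{x}\;0^{n-3d}\;y
\]
is a word of length $\ell$. An \textbf{$x$-tree} is a tree of the form $B(x,y)(t_1,\dots,t_m)$, where $y\in I$ and $t_1,\dots,t_m$ are any trees. The \textbf{table} of a tree $t$ is
\[
T(t):=\{z\in I\mid z(t)\text{ has a clash-free path from its root}\}.
\]

\begin{lemma}\label{lem:table}
Let $x,y\in I$. Then $T(B(x,y)(\zero))=I$. Moreover, if $t_j$ is an $x_j$-tree for each $j\in[m]$, then
\[
T\big(B(x,y)(t_1,\dots,t_m)\big)=\{x_j\mid j\in[m],\ y\in T(t_j)\}.
\]
\end{lemma}

\begin{proof}
Let $z\in I$. The word $zB(x,y)$ has length exactly $n$. Hence $zB(x,y)0^\omega$ is clash-free, which proves the first claim.

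For the second claim, the paths to consider are the words $z\,\overline{x}\,0^{n-3d}\,y\,\pi$, where $\pi$ is a path from the root of some $t_j$. As $n-3d\geq d$, the path $\pi$ begins with $\overline{x_j}\,0^d$. So the letters $n$ steps after $z$ spell $\overline{x_j}$, and the letters $n$ steps after $\overline{x}$ are zeros. The whole word is therefore clash-free iff $y\pi$ is clash-free and $z$ and $\overline{x_j}$ have no one in a common position. Since $z$ and $x_j$ have equally many ones, the latter condition means that $z=x_j$.
\end{proof}

Thus the block $B(x,y)$ reads the entry $y$ from the table of each subtree and assembles the answers into a new table. The word $y$ lies above the subtrees, so S must partition them before the entry to be read is fixed.

For a position $P$ of $\FS_c(\theta_n)$, we define a directed graph $\G(P)$ on $I$, with loops allowed. The pair $(x,z)$ is an edge iff some class of $P$ contains $x$-trees $t$ and $t'$ with $z\in T(t)\setminus T(t')$. The \textbf{hardness} $h(P)$ is the minimum out-degree of $\G(P)$. A class witnessing an edge $(x,z)$ is not settled, because $z(t')\vDash\theta_n$ and $z(t)\nvDash\theta_n$.

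The following lemma is the core of the lower bound.

\begin{lemma}\label{lem:dwins}
If $\ell\log(c)\leq N/4$, then D has a winning strategy in $\FS_c(\theta_n)$.
\end{lemma}

\begin{proof}
D plays in phases of $\ell$ rounds and ensures that $h(P)\geq N/2$ at the start of each phase. Unsettled classes then occur infinitely often, so she wins.

\medskip\noindent
\textbf{Starting position.} For each $x\in I$, D forms a class consisting of the tree $B(x,x)(\zero)$ and the trees $B(x,x)(B(y,y)(\zero))$ for $y\in I$. By Lemma~\ref{lem:table}, their tables are $I$ and the singletons $\{y\}$. Since $N\geq2$, every pair $(x,z)$ is an edge, and the hardness is $N$.

\medskip\noindent
\textbf{One phase.} Suppose that $h(P)\geq N/2$. For $y\in I$, let
\[
A_y:=\{z\in I\mid(z,y)\text{ is an edge of }\G(P)\}.
\]
For each $z\in A_y$, choose a set $K_{z,y}$ of two $z$-trees from one class of $P$, exactly one of which has $y$ in its table. For each $x\in I$ and each $y$ with $A_y=\{z_1,\dots,z_m\}\neq\emptyset$, let
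\[
W_{x,y}:=B(x,y)(K_{z_1,y},\dots,K_{z_m,y}).
\]
All members of $W_{x,y}$ are $x$-trees. By Lemma~\ref{lem:table}, the map $T$ is a bijection from $W_{x,y}$ onto the power set of $A_y$. In particular $H_B(W_{x,y})=|A_y|$.

D builds all the sets $W_{x,y}$ in parallel, one letter per round. In the first round she plays $a(K_{z_1,y},\dots,K_{z_m,y})$, where $a$ is the last letter of $B(x,y)$. In each further round she takes the preceding letter $a'$ of $B(x,y)$ and plays $a'(K)$ for every part $K$ that the previous round produced for the pair $(x,y)$. Let $P'$ be the position after $\ell$ rounds. Whatever S does, each $W_{x,y}$ is partitioned into at most $c^\ell$ classes of $P'$.

\medskip\noindent
\textbf{Hardness after the phase.} Fix $x\in I$, and let $F$ be the set of those $z\in I$ for which $(x,z)$ is not an edge of $\G(P')$. We must show that $|F|\leq N/2$.

Let $A_y\neq\emptyset$, and let $K$ be a largest class in the partition of $W_{x,y}$. By the definition of $F$, the tables of all trees in $K$ have the same intersection with $F$. These tables are distinct subsets of $A_y$, so
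\[
|A_y|-\ell\log(c)\ \leq\ H_B(K)\ \leq\ |A_y\setminus F|.
\]
Hence $|A_y\cap F|\leq\ell\log(c)\leq N/4$, and this also holds when $A_y=\emptyset$. Now count the edges of the old graph $\G(P)$ that start in $F$. Each vertex has out-degree at least $N/2$, so
\[
|F|\cdot\frac N2\ \leq\ \sum_{y\in I}|A_y\cap F|\ \leq\ N\cdot\frac N4.
\]
Thus $|F|\leq N/2$. As $x$ was arbitrary, $h(P')\geq N/2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq8$ and $r\geq1$. If a clean sentence with at most $r$ binders is equivalent to $\mathsf{AF}(p\land\mathsf{X}^np)$ on trees, then
\[
r\ >\ \tfrac14\cdot2^{\,2^{n/4}/(3n^2)}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:game}, S has a winning strategy in $\FS_{4r}(\theta_n)$, so D has none. Lemma~\ref{lem:dwins} then gives
\[
\log(4r)>\frac{N}{4\ell}\geq\frac{2^d}{4n(d+1)}\geq\frac{2^{n/4}}{2n(n+4)}\geq\frac{2^{n/4}}{3n^2}.\qedhere
\]
\end{proof}

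The size of a clean sentence is at least its number of binders. Together with the upper bound above, this proves (\ref{eq:main}).

\begin{corollary}\label{cor:main}
$C(\theta_n)=2^{2^{\Theta(n)}}$. In particular, every translation of $\CTLs$ into $\Lmu$ is at least doubly exponential in the worst case, both in length and in size.
\end{corollary}

\begin{remark}
The clash-free paths are recognized by a B\"uchi automaton with $2^n$ states. Hence the logic $\mathrm{ECTL}^*$, which uses such automata as path formulas, has no polynomial translation into clean sentences when the automata are given as arbitrary graphs. The linear bound for $\mathrm{ECTL}^*$ stated in \cite{dam} thus depends on how automata and formulas are represented.
\end{remark}

\subsection{Description complexity of interpolants}

A \textbf{Craig interpolant} for an entailment $\alpha\vDash\beta$ is a sentence $\chi$ in the common vocabulary of $\alpha$ and $\beta$ such that $\alpha\vDash\chi$ and $\chi\vDash\beta$. In $\Lmu$, interpolants always exist \cite{dh}. Singly exponential lower bounds on their size are known for basic modal logic, see \cite{ckw}. We show that $\Lmu$ requires a second exponential.

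For a proposition symbol $q$, define $\lambda_1:=\neg q$, $\lambda_{i+1}:=\neg q\land\Box\lambda_i$ and
\begin{align*}
\sigma_n(q)&:=\lambda_n\land\nu Z.\big((\neg p\lor\Box^nq)\land(p\lor\Box^n\neg q)\land\Box Z\big),\\
\rho(q)&:=\mu Z'.\big((p\land q)\lor\Box Z'\big).
\end{align*}
Let $\alpha_n:=\sigma_n(q)\land\rho(q)$ and $\beta_n:=\neg\sigma_n(q')\lor\rho(q')$, where $q'$ is a new symbol. Both sentences have length $\mathcal{O}(n)$.

\begin{corollary}
We have $\alpha_n\vDash\beta_n$, and every clean Craig interpolant for this entailment has size $2^{2^{\Omega(n)}}$.
\end{corollary}

\begin{proof}
The sentence $\sigma_n(q)$ holds at $w_0$ iff on every path $w_0w_1\dots$, the symbol $q$ is true at $w_i$ exactly when $i\geq n$ and $p$ is true at $w_{i-n}$. The sentence $\rho(q)$ says that every path reaches $p\land q$. So wherever $\sigma_n(q)$ holds, $\rho(q)$ and $\theta_n$ have the same truth value. The same applies to $q'$, and thus $\alpha_n\vDash\beta_n$.

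Let $\chi$ be an interpolant and $t$ a tree over $\{p\}$. The unravelling of $t$ has an expansion whose root satisfies $\sigma_n(q)\land\sigma_n(q')$. There $\alpha_n$ and $\beta_n$ both have the truth value of $\theta_n$, and hence so does $\chi$. Both $\chi$ and $\theta_n$ mention only $p$ and are invariant under unravelling. They are therefore equivalent on trees, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Equation systems: Beki\'c elimination is optimal}

The previous section gave equation systems of size $s=\Theta(2^n)$ with description complexity at least $2^{s^{1/4-o(1)}}$. In this section we improve the bound to $2^{\Omega(s)}$, which matches Proposition~\ref{prop:bekic}. A system of linear size can pass each table entry to only a few places on average, so we route the entries through an expanding graph. The following standard fact is proved in Appendix~\ref{app:perm}.

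\begin{lemma}\label{lem:perm}
Let $N$ be a positive multiple of $10$. There are permutations $\gamma_1,\dots,\gamma_{28}$ of $[N]$ such that for every $J\subseteq[N]$ with $|J|\geq N/10$, the set
\[
\Gamma(J):=\{i\in[N]\mid\gamma_k(i)\in J\text{ for some }k\}
\]
has at least $N/2$ elements.
\end{lemma}

Fix such a number $N$ and such permutations. Our vocabulary consists of $p$, $q$ and the symbols $e_k,f_k$ for $k\in[28]$. The system $E_N$ has variables $R_i,Z_i,O_i$ for $i\in[N]$, the main variable $O_1$, and the following equations:
\begin{align*}
R_1&=p,\qquad R_{i+1}=\Diamond R_i&&(i<N),\\
Z_i&=(q\land R_i)\lor\bigvee_{k\in[28]}\big(\Diamond(f_k\land R_i)\land\Diamond(e_k\land Z_{\gamma_k(i)})\big)&&(i\leq N),\\
O_N&=q\land\Diamond Z_N,\qquad O_i=(q\land\Diamond Z_i)\lor(\neg q\land\Diamond O_{i+1})&&(i<N).
\end{align*}
The size of $E_N$ is $\Theta(N)$.

In this section the \textbf{table} $T(t)$ of a tree is the set of those $i\in[N]$ for which $Z_i$ holds at the root of $t$. Let $u_i$ be the word consisting of $i-1$ empty labels followed by $\{q\}$. Then $u_i(t)\vDash E_N$ iff $i\in T(t)$. Hence a class containing trees with different tables is not settled.

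For $L\subseteq[N]$ and a label $a$ not containing $p$, let $v(a,L)$ be the tree with a chain of $N$ points above $\zero$, labelled as follows. The $i$th point carries $p$ iff $i\in L$, the first point additionally carries the symbols in $a$, and no other symbols occur. Then $R_i$ holds at the root of $v(a,L)$ iff $i\in L$.

\begin{lemma}\label{lem:systems}
If $\log(c)\leq N/224$, then D has a winning strategy in $\FS_c(E_N)$.
\end{lemma}

\begin{proof}
D ensures that in every position there are classes $K_1,\dots,K_{28}$ and a set $J\subseteq[N]$ with $|J|\geq N/10$ such that for each $k$:
\begin{enumerate}
\item[(a)] the root of each tree in $K_k$ carries $e_k$, no other $e_j$, and no $f_j$;
\item[(b)] the family $\{T(t)\mid t\in K_k\}$ shatters $J$.
\end{enumerate}
By (b) these classes are not settled, so this is a winning strategy.

\medskip\noindent
\textbf{Starting position.} Let $K_k:=\{v(\{e_k,q\},L)\mid L\subseteq[N]\}$. The table of $v(\{e_k,q\},L)$ is $L$, so the conditions hold with $J=[N]$.

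\medskip\noindent
\textbf{One round.} Choose $A\subseteq\Gamma(J)$ with $|A|=N/2$. Split $A$ into disjoint, possibly empty sets $A_1,\dots,A_{28}$ with $\gamma_k(A_k)\subseteq J$, and put $v_k:=v(\{f_k\},A_k)$. For each $j\in[28]$, D plays the product
\[
W_j:=\{e_j\}\big(K_1,\dots,K_{28},\{v_1\},\dots,\{v_{28}\}\big).
\]
For each $L\subseteq A$ and each $k$, condition (b) gives a tree $t_k^L\in K_k$ with $T(t_k^L)\cap J=\gamma_k(L\cap A_k)$. Define
\[
w_j^L:=\{e_j\}(t_1^L,\dots,t_{28}^L,v_1,\dots,v_{28})\in W_j.
\]
By (a), the variable $Z_i$ holds at the root of $w_j^L$ iff there is $k$ with $i\in A_k$ and $\gamma_k(i)\in T(t_k^L)$. Since each $\gamma_k$ is injective, this is equivalent to $i\in L$. Thus $T(w_j^L)=L$ for every $j$.

After the move of S, assign to each $L\subseteq A$ the tuple of parts containing $w_1^L,\dots,w_{28}^L$. There are at most $c^{28}\leq2^{N/8}$ such tuples. So one tuple $(K'_1,\dots,K'_{28})$ is assigned to a family $\mathcal{L}$ of at least $2^{N/2-N/8}=2^{3|A|/4}$ sets. By Proposition~\ref{prop:sauer}, $\mathcal{L}$ shatters a set $J'$ with $|J'|\geq|A|/5=N/10$. Every member of $\mathcal{L}$ occurs as a table in each $K'_j$. Hence the classes $K'_j$ and the set $J'$ satisfy (a) and (b).
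\end{proof}

\begin{theorem}\label{thm:systems}
We have $C(E_N)>\frac14\cdot2^{N/224}$. Consequently, over a fixed vocabulary of $58$ symbols, the largest description complexity of an equation system of size at most $s$ is $2^{\Theta(s)}$.
\end{theorem}

\begin{proof}
Let $r:=C(E_N)$. By Theorem~\ref{thm:game}, S has a winning strategy in $\FS_{4r}(E_N)$. Lemma~\ref{lem:systems} then gives $\log(4r)>N/224$. The systems $E_N$ have size $\Theta(N)$ and exist for all positive multiples $N$ of $10$, which yields the bound $2^{\Omega(s)}$. The upper bound is Proposition~\ref{prop:bekic}.
\end{proof}

\begin{remark}
The system $E_N$ is a single simultaneous least fixed point. So the lower bound also applies to the vectorial formulas and hierarchical equation systems of \cite{bfl}, and it shows that the exponential translation into sentences given there is optimal up to the constant in the exponent.
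\end{remark}

A third measure in common use is closure size, the cardinality of the Fischer--Ladner closure. Equation systems translate into sentences of linear closure size \cite{kmv}, so by \cite{bhat}, one exponential suffices for $\CTLs$ under that measure. It was shown in \cite{bfl} that a sentence can have exponentially more subformulas than its closure has elements. Theorem~\ref{thm:systems} shows that no rewriting can remove this gap: there are sentences of closure size $\mathcal{O}(N)$ all of whose clean equivalents have size $2^{\Omega(N)}$.

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:bekic}}\label{app:bekic}

We use induction on the number of equations, allowing additional free variables as parameters. Let $Z_i$ be the main variable. Delete its equation and regard $Z_i$ as a parameter. By the induction hypothesis, each remaining variable $Z_j$ is defined in the least solution of the smaller system by a formula $\chi_j$ of length at most $2^{s-|\psi_i|}$.

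Beki\'c's principle states that in the least solution of the full system, $Z_i$ is defined by $\mu Z_i.\psi'_i$, where $\psi'_i$ results from $\psi_i$ by substituting $\chi_j$ for $Z_j$ for all $j\neq i$. If there is only one equation, no substitution is needed. In either case the length is at most
\[
1+|\psi_i|\cdot2^{s-|\psi_i|}\ \leq\ (1+|\psi_i|)\cdot2^{s-|\psi_i|}\ \leq\ 2^s,
\]
and only least fixed points have been introduced. \qed

\subsection{Proof of Lemma~\ref{lem:perm}}\label{app:perm}

Choose the permutations independently and uniformly at random. If the conclusion fails, there are $J,Q\subseteq[N]$ with $|J|\geq N/10$ and $|Q|=N/2$ such that $\gamma_k(Q)\cap J=\emptyset$ for all $k$. For fixed $J$, $Q$ and $k$, this intersection is empty with probability
\[
\binom{N-|J|}{N/2}\Big/\binom{N}{N/2}\ \leq\ \Big(1-\frac{|J|}{N}\Big)^{N/2}\ \leq\ 0.9^{N/2}.
\]
There are at most $4^N$ pairs $(J,Q)$, and $0.9^{14}<0.23$. The probability of failure is therefore at most $(4\cdot0.9^{14})^N<1$. \qed

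\end{document}
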